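# Discontinuous phase transition of Potts spins on diffusing particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the two-dimensional (2d) $q$-state Brownian Potts model show a continuous transition even for $q>4$, and this has been attributed to a suppression of phase coexistence by particle diffusion. We prove that diffusion does not have this effect in general. Perturb the uniform distribution of jump directions by an arbitrarily small term with a nonzero third harmonic. Then, for every $q\ge3$ and at all sufficiently high densities, a paramagnetic and $q$ ferromagnetic stationary states coexist over an interval of couplings. The perturbation can be chosen to leave the particles with zero drift and an unchanged, isotropic diffusion constant. The proof treats the infinite particle system, including its slowly relaxing density fluctuations. The exactly uniform distribution is an exceptional case, whose order of transition we do not decide.

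## I. Introduction

The order of an equilibrium phase transition depends on symmetry, interaction range and disorder. The 2d nearest-neighbor Potts model has a discontinuous transition for $q>4$ [1,2]. Its signature is the coexistence of $q$ ordered states with a disordered one [3]. With a large finite interaction range, the transition is discontinuous for all $q\ge3$, on the lattice [4] and in a continuum version [5]. Quenched disorder removes the discontinuity in 2d [6], and simulations indicate the same for some nonequilibrium systems [7].

Less is known when the disorder moves. Woo, Rieger and Noh [8] introduced the Brownian Potts model, in which spins are carried by independent random walkers. They found a continuous transition numerically for $q\le8$, at densities up to 4. They concluded that diffusion destabilizes coexistence, because particles leave an ordered domain faster than order spreads. The work was later extended to clock spins [9]. Chen and Pruessner [10] questioned the droplet argument on the basis of simulations at $q=2$. We know of no proof of an ordered phase, or of the order of the transition, for these models.

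Here we give such a proof, and its outcome is opposite to the proposed principle. A generic, arbitrarily small change in the distribution of jump directions yields phase coexistence at high density for every $q\ge3$.

The mechanism is Toom's [11]. If the velocity of a domain wall depends suitably on its orientation, droplets shrink ballistically and several phases are stable over an open set of parameters [12,13]. The role of the third harmonic of this velocity is discussed for a lattice Ising model in Ref. [14]. Toom's theorem does not apply directly here, since the $q$-color dynamics is not monotone and the density noise has long memory. We must also show that driftless diffusion produces the required velocity. Our tools adapt the comparison with a deterministic limit [15], monotone methods for bistable recursions [16], the hierarchical treatment of sparse errors [17,18], and the binary-tree estimates used for random interlacements [19].

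Section II defines the model. Section III states the theorem and analyzes the motion of fronts. Section IV controls the fluctuations and completes the proof. Section V discusses the scope of the result.

## II. Brownian Potts model with weakly anisotropic jumps

Particles form a Poisson process of density $\rho$ in the plane. Particle $i$ has position $r_i$ and spin $\sigma_i\in\{1,\dots,q\}$. The interaction range is $r_0=1$. In each time step all spins are updated in parallel with probabilities

$$
P(\sigma_i(t+1)=\sigma)\propto\exp\Big[K\sum_{j\ne i:\,|r_j-r_i|\le1}\delta_{\sigma,\sigma_j(t)}\Big]. \tag{1}
$$

Each particle then jumps by $v_0(\cos\theta,\sin\theta)$, where $0<v_0\le1$. The angles are independent, with density

$$
\frac{1+\varepsilon g(\theta)}{2\pi},\qquad \int g\,d\theta=0,\qquad \int g\,e^{-3i\theta}d\theta\neq0 . \tag{2}
$$

Here $g$ is bounded and $|\varepsilon g|\le1/2$. The positions are Poisson distributed at all times.

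The model of Ref. [8] is the case $\varepsilon=0$, simulated there at $v_0=1/2$. For $g=\cos3\theta$, the mean and covariance of a jump do not depend on $\varepsilon$. The particles then converge at large scales to the same isotropic Brownian motion as in Ref. [8].

We use the scaled coupling $\beta=\pi\rho K$ and the local field $u=(u_1,\dots,u_q)$, where

$$
u_\sigma(x,t)=\frac{1}{\pi\rho}\,\#\{j:\ |r_j(t)-x|\le1,\ \sigma_j(t)=\sigma\}.
$$

The global fraction of particles with spin $\sigma$ is $n_\sigma$. The order parameter is $m_s=(q\max_\sigma n_\sigma-1)/(q-1)$.

## III. Analytical results

### A. Order of the transition

Recall the transition point of the equilibrium mean-field model [2] and its two kinds of uniform state:

$$
\beta_c=\frac{2(q-1)}{q-2}\ln(q-1),\qquad p^0=\Big(\frac1q,\dots,\frac1q\Big),\qquad p^1=\Big(1-\frac1q,\frac1{q(q-1)},\dots,\frac1{q(q-1)}\Big).
$$

Permuting the colors in $p^1$ gives $p^2,\dots,p^q$. To *start from* $p$ means to draw the initial spins independently with law $p$. Vector norms are Euclidean.

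**Theorem.** *Fix $q\ge3$, $0<v_0\le1$ and $g$ as in Eq. (2). For every sufficiently small $\varepsilon\ne0$ and every $\delta>0$, there are $\Delta,c_0,\rho_0>0$ with the following property. Let $\rho\ge\rho_0$, and suppose that either*

*(a) $0\le\beta\le\beta_c+\Delta$ and the system starts from $p=p^0$, or*

*(b) $|\beta-\beta_c|\le\Delta$ and the system starts from $p=p^\sigma$, with $1\le\sigma\le q$.*

*Then*

$$
P\big(|u(x,t)-p|>\delta\big)\le e^{-c_0\rho}\qquad\text{for all }x\text{ and }t. \tag{3}
$$

*The time-averaged laws have limit points. Each is a translation-invariant stationary state obeying Eq. (3).*

*In case (a), the two-point function of $u_\sigma-u_\tau$ in this state tends to zero at large distances, and $n_\sigma=1/q$ almost surely. In case (b), $\langle m_s\rangle\ge\frac{q-2}{q-1}-3\delta$.*

Thus the paramagnet persists from infinite temperature into a range of couplings where ferromagnets with a large order parameter already exist. In that range there are at least $q+1$ stationary states, and the paramagnet is not a mixture of the others. This is phase coexistence in the sense of Ref. [3], and its absence is the criterion for a continuous transition in Ref. [8].

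In the proof we take $\varepsilon>0$, replacing $g$ by $-g$ if necessary. We take $\delta$ small and $p\in\{p^0,p^1\}$. Constants $C$ may change from line to line, but never depend on $\rho$, $x$ or $t$.

### B. Uniform states

Put $\beta_*=\min(\beta,\beta_c)$ in case (a) and $\beta_*=\beta_c$ in case (b). All estimates below are uniform in $\beta_*$. Define

$$
\Phi_\sigma(u)=\frac{e^{\beta_*u_\sigma}}{\sum_\tau e^{\beta_*u_\tau}} .
$$

Let $J$ be the convolution of the jump law with the uniform law on the unit disk. Its range is at most 2. We call a nonnegative field an *$\eta$-solution* if

$$
\Big|\sum_\sigma u_\sigma-1\Big|\le\eta,\qquad \big|u(\cdot,t+1)-J*\Phi(u(\cdot,t))\big|\le\eta . \tag{4}
$$

Every statement in this section about a point $(x,t)$ uses its hypotheses only in the backward cone $\{(y,s):|y-x|\le2(t-s)\}$.

One has $\Phi(p)=p$. The Jacobian at $p$ is the symmetric matrix $\beta_*(\operatorname{diag}p-pp^{\mathsf T})$. Put $\lambda=\beta_c/q$. The nonzero eigenvalues are $\beta_*/q\le\lambda$ at $p^0$, and $\lambda$ and $\lambda/(q-1)$ at $p^1$. Moreover $\lambda<1$, because $\ln y<(y-y^{-1})/2$ for $y=q-1>1$.

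Hence $\Phi$ contracts a ball of some radius $\delta_0<1/12$ about $p$ by a factor $\lambda_1<1$. Since convolution with $J$ is an average, we obtain the following.

**Lemma 1.** *Let $\eta$ be small. If an $\eta$-solution satisfies $|u(\cdot,0)-p|\le d\le\delta_0$, then $|u(x,t)-p|\le\lambda_1^td+C\eta$.*

If the other colors are equally populated and the total density is one, then at $\beta_c$ a color of density $y$ is mapped to

$$
F(y)=\Big[1+(q-1)e^{-\beta_c(qy-1)/(q-1)}\Big]^{-1}=\tfrac12+f\big(y-\tfrac12\big),\qquad f(w)=\tfrac12\tanh\frac{q\beta_cw}{2(q-1)} .
$$

The function $f$ is odd. Its fixed points are $0$ and $\pm a$, where $a=\frac12-\frac1q$. Also $f'(\pm a)=\lambda$ and $f'(0)>1$.

By Jensen's inequality, equal population of the other colors maximizes $\Phi_\sigma$. The resulting bound increases with the coupling when $y\ge1/q$. Therefore

$$
\Phi_\sigma(u)\le F\big(\max\{u_\sigma,1/q\}\big)+O(\eta). \tag{5}
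$$

### C. Velocity of a front

Let $e$ be the unit vector at angle $\alpha$. On functions of $e\cdot x$, the kernel $J$ acts as a one-dimensional kernel $k_0+\varepsilon k_\alpha$. With $D(y)=\frac2\pi\sqrt{(1-y^2)_+}$,

$$
k_0(y)=\int\frac{d\theta}{2\pi}D(y-v_0\cos\theta),\qquad k_\alpha(y)=\int\frac{d\theta}{2\pi}\,g(\theta)\,D\big(y-v_0\cos(\theta-\alpha)\big).
$$

At $\varepsilon=0$, the value of $J$ at radius $r$ is proportional to the fraction of angles with $\cos\theta\le(1-v_0^2-r^2)/(2rv_0)$. This is nonincreasing in $r$ because $v_0\le1$. Thus $k_0$ is *symmetric unimodal*, meaning even and nonincreasing on $y>0$. We use Wintner's theorem [20]: a convolution of symmetric unimodal distributions is symmetric unimodal.

**Lemma 2.** *The equation $W=k_0*f(W)$ has an odd $C^1$ solution with $W(\pm\infty)=\pm a$ and $W'>0$ that is concave on $y>0$.*

*Proof.* Iterate the map $W\mapsto k_0*f(W)$, starting from $a\operatorname{sgn}y$. On odd functions the convolution has the kernel $k_0(y-z)-k_0(y+z)\ge0$ for $y,z>0$. The iterates therefore decrease on $y>0$. By Wintner's theorem and the concavity of $f$, they remain nondecreasing and concave there.

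To see that the limit is not zero, choose $\omega\le\pi/2$ so small that $f'(0)\int k_0(y)\cos\omega y\,dy>1$. Let $\chi$ equal $b\sin\omega y$ for $|y|\le\pi/\omega$ and vanish elsewhere. Since $\chi\ge b\sin\omega y$ on $[0,2\pi/\omega]$, we have $k_0*f(\chi)\ge\chi$ on $y>0$ for small $b>0$. All iterates thus lie above $\chi$ on $y>0$.

The limit $W$ solves the equation, and $W(\infty)$ is a positive fixed point of $f$. It is $C^1$ because $k_0'$ is integrable. Finally, $W'=k_0*(f'(W)W')$ forces $W'>0$. ∎

Put $U=f(W)$ and $\psi=U'$. The function $\psi$ is positive and symmetric unimodal. The first-order velocity of the front is proportional to

$$
\Gamma(\alpha)=\int\psi\,(k_\alpha*U)\,dy=-\int\frac{d\theta}{2\pi}\,g(\theta)\,H\big(v_0\cos(\theta-\alpha)\big), \tag{6}
$$

where $H(y)=\int\psi(z)(D*U)(z+y)\,dz$ is odd.

**Lemma 3.** *There are angles $\alpha_j=\alpha+2\pi j/3$, $j=1,2,3$, with $\sum_j\Gamma(\alpha_j)>0$.*

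*Proof.* We have $H'=D*G$, where $G=\psi*\psi$ is symmetric unimodal. By the Cauchy–Schwarz inequality, $G$ has a strict maximum at zero. For $0<y<1$, therefore,

$$
H''(y)=\int_0^1D'(z)\,[G(y-z)-G(y+z)]\,dz<0 .
$$

Since $H(0)=0$, it follows that $H(y+z)<H(y)+H(z)$ for $y,z>0$ with $y+z\le1$.

The numbers $y_j=v_0\cos(\theta+2\pi j/3)$ have sum zero and product $\frac14v_0^3\cos3\theta$. If $\cos3\theta>0$, one of them is positive and two are negative, so $\sum_jH(y_j)<0$. If $\cos3\theta<0$, the signs are reversed. Hence

$$
\int\cos3\theta\,H(v_0\cos\theta)\,d\theta=\frac13\int\cos3\theta\sum_jH(y_j)\,d\theta<0 .
$$

By Eqs. (2) and (6), $\Gamma$ has a nonzero third harmonic. So does $\sum_j\Gamma(\alpha+2\pi j/3)$. This sum changes sign under $\alpha\to\alpha+\pi$, so it is positive for some $\alpha$. ∎

Let $e_j$ be the corresponding unit vectors, so that $\sum_je_j=0$. Choose $\gamma_j<\Gamma(\alpha_j)/\int\psi W'$ with $\sum_j\gamma_j>0$, and set

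$$
c_j=\varepsilon\gamma_j,\qquad \bar c=\tfrac13\sum_jc_j>0 .
$$

We may assume $|c_j|\le1$.

**Lemma 4.** *For small $\varepsilon>0$ and each $j$, there are $\mu>0$ and a bounded continuous function $\phi$ such that*

$$
(k_0+\varepsilon k_{\alpha_j})*f(\phi)\ge\phi(\cdot+c_j)+\mu, \tag{7}
$$

$$
\phi\le a-\mu,\qquad \phi(-\infty)<-a-\mu,\qquad \phi(+\infty)>a-\delta_0/4 . \tag{8}
$$

*Proof.* Let $A=f'(W)$ and $\mathcal LV=k_0*(AV)$. We let $\mathcal L$ act on continuous functions with limits at $\pm\infty$, with the supremum norm. Since $A\to\lambda$ at infinity, $\mathcal L$ is the sum of a compact operator and an operator of norm $\lambda<1$. Thus $1-\mathcal L$ is Fredholm of index zero.

We claim that its kernel is spanned by $W'$. Suppose $\mathcal LV=V$. Choose $R$ such that $A\le\lambda'<1$ outside $[-R,R]$. Choose $b$ such that $Y=V-bW'$ has maximum zero on $[-R,R]$. If $\sup Y$ were positive, $Y=\mathcal LY$ would give $\sup Y\le\lambda'\sup Y$, which is impossible. So $Y\le0$, with a zero somewhere. The equation $Y=\mathcal LY$ spreads this zero over the whole line, proving the claim.

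Because $\psi=AW'$ and $k_0*\psi=W'$, we have $\int\psi\,\mathcal LV=\int\psi V$. The range of $1-\mathcal L$ therefore consists exactly of the functions orthogonal to $\psi$. By the choice of $\gamma_j$, there is a constant $\kappa>0$ for which

$$
(1-\mathcal L)V=k_{\alpha_j}*U-\gamma_jW'-\kappa
$$

is solvable. Its solution has $V(\pm\infty)=-\kappa/(1-\lambda)$.

Put $\phi=W+\varepsilon V$. Since $W'$ and $V$ are uniformly continuous, we have uniformly on the line

$$
(k_0+\varepsilon k_{\alpha_j})*f(\phi)=\phi+\varepsilon\gamma_jW'+\varepsilon\kappa+O(\varepsilon^2)=\phi(\cdot+c_j)+\varepsilon\kappa+o(\varepsilon).
$$

This gives Eq. (7) with $\mu=\varepsilon\kappa/2$. Equation (8) follows from the limits of $V$ and from $W<a$. ∎

### D. Invasion of an arbitrary configuration

From now on $\varepsilon$ is fixed. The next lemma shows that both kinds of phase advance in the same way, whatever mixture of colors they meet.

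**Lemma 5.** *There are $C,\eta>0$ such that, for each $j$, any $\eta$-solution with $|u(y,0)-p|\le\delta_0$ on the half-plane $e_j\cdot y\ge0$ satisfies*

$$
|u(x,t)-p|\le\delta\qquad\text{for}\quad t\ge C,\quad e_j\cdot x+c_jt\ge C .
$$

*Proof.* Write $\zeta=e_j\cdot x+c_jt$. A property holds *behind the front* if it holds for $t,\zeta\ge C$, for some $C$ and all small $\eta$. The backward cone of any fixed duration from a point behind the front also lies behind the front, once $C$ is enlarged.

*Step 1: removal of a color.* Suppose $u_\sigma\le1/q+\delta_0$ on the initial half-plane. Iterating Eq. (5) for a fixed time $t_1$ gives $u_\sigma\le\frac12+a+\mu$ everywhere. It also gives $u_\sigma\le\frac12-a+\mu$ for $e_j\cdot x\ge2t_1$. By Eq. (8), for large $C$,

$$
u_\sigma\le\tfrac12-\phi(\zeta-C)
$$

at time $t_1$. The right side exceeds $1/q$. Equations (5) and (7), together with the oddness of $f$, propagate this bound to all later times.

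Hence $u_\sigma\le1/q+\delta_0$ behind the front. A further fixed number of iterations of Eq. (5) improves this to $u_\sigma\le1/q+\delta_1$, for any prescribed $\delta_1>0$.

For $p=p^0$ this applies to every color, and the sum rule in Eq. (4) finishes the proof. For $p=p^1$ it applies to every $\sigma\ne1$.

*Step 2: equalization of the minority colors.* Behind the front, for $\sigma,\tau\ne1$,

$$
|\Phi_\sigma-\Phi_\tau|\le\beta_c\max(\Phi_\sigma,\Phi_\tau)\,|u_\sigma-u_\tau|\le[\lambda+O(\delta_1+\eta)]\,|u_\sigma-u_\tau| .
$$

These differences contract. Thus $|u_\sigma-u_\tau|\le\delta_1$ behind the front, where we take $\eta\ll\delta_1\ll\mu$. In a region $\mathcal R=\{t,\zeta\ge C_1\}$ we consequently have

$$
\Phi_1(u)\ge F(u_1)-\mu/2,\qquad u_1\ge1-\eta-(q-1)(1/q+\delta_1)\ge\tfrac12-a-\mu . \tag{9}
$$

*Step 3: advance of the majority color.* We claim that, for large $C_2$,

$$
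u_1\ge\tfrac12+\phi(\zeta-C_2)\qquad\text{in }\mathcal R .
$$

At time $t=C_1$, Lemma 1 gives $u_1\ge\frac12+a-\mu$ for $e_j\cdot x\ge2C_1$, provided $C_1$ is large. At the remaining points of $\mathcal R$ at that time, the claim follows from Eq. (8) and the second bound in Eq. (9).

The same two bounds prove the claim at later points with $\zeta<C_1+3$. Any other point depends only on points of $\mathcal R$ at the previous time. There the claim follows inductively from Eq. (7) and the first bound in Eq. (9).

Thus $u_1\ge\frac12+a-\delta_0/3$ behind the front. Also $u_1\le\frac12+a+\delta_1$ by Eq. (5). Together with Step 2, these bounds give $|u-p^1|\le\delta_0$. Lemma 1 improves $\delta_0$ to $\delta$. ∎

## IV. Density fluctuations and nature of the transition

### A. Errors

Realize Eq. (1) with independent uniform marks $\xi_i(t)\in[0,1]$. Divide $[0,1]$ into $q$ consecutive intervals whose lengths are the update probabilities, and let the mark select the new spin. Generate the initial spins by an update at time $-1$ with probabilities $p$, and set $u(\cdot,-1)=p$.

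At each time, the triples $(r_i,\theta_i,\xi_i)$ form a Poisson process. Let $Q_z$ be the unit square centered at $z\in\mathbb Z^2$. Divide each of the four coordinates of $Q_z\times[0,2\pi)\times[0,1]$ into $m$ equal parts, giving $m^4$ *boxes* at each time.

A box is *atypical* if its particle count differs from its mean by a fraction larger than $1/m$. The site $(z,t)$ is an *error* if it has an atypical box. Errors are defined without reference to the spins.

**Lemma 6.** *Let $\rho\ge m$ and $|\beta-\beta_*|\le1/m$. If there is no error at time $t$ within distance 5 of $x$, then Eq. (4) holds at $(x,t)$ with $\eta=O(1/m)$.*

*Proof.* A unit disk can be approximated from inside and outside by subsquares, up to an area $O(1/m)$. This gives the sum rule. It also shows that $u(\cdot,t)$ varies by $O(1/m)$ within each relevant subsquare. The update probabilities in that subsquare thus equal $\Phi(u)$ up to $O(1/m)$, including the effect of omitting a particle's own spin.

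Consider the particles that acquire spin $\sigma$ and land within distance one of $x$. They include all particles of one union of boxes and are contained in another. Both unions have mean count $\pi\rho\,[J*\Phi_\sigma(u)(x)+O(1/m)]$, and all their boxes are typical. ∎

Fix $m$ large enough for Lemmas 1 and 5 to apply with final tolerance $\delta$, and put $\Delta=1/m$.

Errors are correlated over long times because the same particles return. The following bound holds for well-separated boxes.

**Lemma 7.** *Consider $r$ distinct boxes. Suppose that a particle in any one of them later visits another with probability at most $1/4$, whatever its position and marks. Then all $r$ boxes are atypical with probability at most $(2e^{-c_*\rho})^r$, where $c_*>0$ does not depend on $r$ or $\rho$.*

*Proof.* Let $N_i$ be the counts and $\nu_i\ge\rho/(2m^4)$ their means. Fix signs $s_i=\pm1$. For one marked trajectory, let $N$ be the number of boxes visited and $S$ the sum of their signs. The Poisson exponential formula gives, for $0<b\le1$,

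$$
\ln\Big\langle e^{\,b\sum_is_i(N_i-\nu_i)}\Big\rangle=\rho\int dx\,E_x\big[e^{bS}-1-bS\big]\le b^2\rho\int dx\,E_x\big[N^2e^N\big]\le Cb^2\sum_i\nu_i .
$$

For the last inequality, condition on the first box visited. By the Markov property, $N>l$ then has probability at most $4^{-l}$.

Chernoff's inequality with $b=1/(2Cm)$ bounds the probability of the prescribed deviations by $\exp[-\sum_i\nu_i/(4Cm^2)]$. Summing over the signs proves the lemma. ∎

### B. A hierarchy of time scales

Let $T=\lceil\rho\rceil$. Call a site $(z,t)$ *bad* if $|u(x,t)-p|>\delta$ somewhere in $Q_z$. Call a bad site a *fault* if there is an error in its cylinder

$$
\{(z',t'):\ |z'-z|\le3T,\ t-T\le t'\le t\}.
$$

By Lemmas 1 and 6, every bad site with $t<T$ is a fault.

If a bad site $(z,t)$ is not a fault, then for each $j$ there is a bad site $(z',t-T)$ with

$$
|z'-z|\le3T,\qquad e_j\cdot(z'-z)\ge(c_j-\bar c/2)\,T . \tag{10}
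$$

Otherwise, Lemmas 5 and 6 apply from time $t-T$ to the half-plane $e_j\cdot(y-z)\ge(c_j-\bar c/2)T+1$. They give $|u(x,t-\tau)-p|\le\delta$ whenever

$$
e_j\cdot(x-z)\ge C-\bar cT/2+c_j\tau,\qquad \tau\le T-C .
$$

For large $T$ this region contains the cone

$$
\mathcal C(z,t)=\{(x,t-\tau):\ |x-z|\le2\tau+1,\ 0\le\tau\le T'\},\qquad T'=\lfloor\bar cT/8\rfloor . \tag{11}
$$

The cone contains $Q_z$ at time $t$, which is a contradiction.

Now fix a residue of $t$ modulo $T$, and call the corresponding times *layers*. Introduce a norm and three linear functions on space-time:

$$
\|(x,t)\|=\frac{\max(|x|/3,|t|)}{T},\qquad \ell_j(x,t)=\frac{e_j\cdot x+(c_j-\bar c)t}{5T}.
$$

They satisfy $|\ell_j|\le\|\cdot\|$ and $\sum_j\ell_j=0$. The step in Eq. (10) has norm one and increases $\ell_j$ by at least $w=\bar c/10$.

A *path* is a sequence of bad sites, each one layer earlier than its predecessor and at distance one from it. Set

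$$
B=\lceil10+20/w\rceil,\qquad N=B+11,\qquad M=\lceil8N/w\rceil,
$$

$$
L_0=1,\qquad L_{k+1}=2^kML_k,\qquad w_0=w,\qquad w_{k+1}=w_k-\frac{2N}{2^kM}.
$$

Then $w/2\le w_k\le1$ for all $k$. We define the following objects at each level.

- $\mathcal A_0$ is the set of bad sites, and $\mathcal A_{k+1}$ is the set of sites from which a path of length $(N+1)L_k$ starts.
- A *$j$-move of level $k$* is a path of length $L_k$ that ends in $\mathcal A_k$ and increases $\ell_j$ by at least $w_kL_k$.
- $\mathcal X_k$ is the set of sites of $\mathcal A_k$ from which, for some $j$, no such move starts.

By Eq. (10), $\mathcal X_0$ consists of faults.

**Lemma 8.**
*(i) Within distance $2L_{k+1}$ of any site of $\mathcal X_{k+1}$ there are two sites of $\mathcal X_k$ that are at least $10L_k$ apart.*
*(ii) If $Z\in\mathcal A_k$, then for some $l\ge k$ there is a site of $\mathcal X_l$ within distance $L_{l+1}$ of $Z$.*

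*Proof.* (i) Let $Z\in\mathcal A_{k+1}$. Suppose that the sites of $\mathcal X_k$ within distance $2L_{k+1}$ of $Z$ have mutual distances below $10L_k$. We show that $Z\notin\mathcal X_{k+1}$.

Fix $j$. We build a path from $Z$ out of segments of length $L_k$, stopping when its length reaches $2L_{k+1}$. All but at most $N$ segments will be $j$-moves of level $k$. If there are no nearby sites of $\mathcal X_k$, we use $j$-moves throughout.

Otherwise pick one such site $Y$. Define the *height* of a site as the number of layers by which it is later than $Y$. There are two cases.

- If $Z$ has height below $BL_k$, follow the path that witnesses $Z\in\mathcal A_{k+1}$ for $NL_k$ steps. The endpoint lies in $\mathcal A_k$.
- Otherwise, make $j$-moves until reaching a site $Z'$ of height in $[BL_k,(B+1)L_k)$. Since $\sum_i\ell_i=0$, some $i$ has $\ell_i(Y-Z')\le0$. Make $N$ successive $i$-moves.

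These $i$-moves exist. A site of $\mathcal X_k$ could be reached only after more than $B-10$ of them. That would imply $\ell_i(Y-Z')>(B-10)wL_k/2-10L_k\ge0$, contrary to the choice of $i$.

In both cases the height is now below $-10L_k$, so we can continue with $j$-moves. The first half of the resulting path ends in $\mathcal A_{k+1}$, as its second half shows. It increases $\ell_j$ by at least $(2^kMw_k-2N)L_k=w_{k+1}L_{k+1}$. It is therefore a $j$-move of level $k+1$.

(ii) If no site of $\mathcal X_k$ lies within distance $L_{k+1}$, successive moves give a path of length $L_{k+1}$ from $Z$. Thus $Z\in\mathcal A_{k+1}$. This cannot continue forever, because time is bounded below. ∎

### C. Stability of the phases

By Lemma 8(i), a site of $\mathcal X_k$ is the root of a binary tree whose $2^k$ leaves are faults. A ball of radius $2L_{l+1}$ contains at most $(CTL_{l+1})^3$ sites. The number of possible trees rooted within distance $L_{k+1}$ of a given site is therefore at most

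$$
\prod_{l=0}^k(CTL_{l+1})^{3\cdot2^{k-l}}\le(CT)^{6\cdot2^k}.
$$

Here we used $\sum_l2^{-l}\ln L_{l+1}<\infty$. Choosing one atypical box in the cylinder of each leaf raises the count to at most $(CT)^{9\cdot2^k}$.

The descendants of a vertex of level $l$ lie within distance $3L_l$ of it. Two leaves whose last common ancestor has level $l+1$ are thus at least $4L_l$ apart, and their boxes are at least $2L_l$ apart. Each box has $2^l$ partners of this kind.

If two such boxes differ in time by less than $2TL_l$, they are too far apart in space for one particle to visit both. Otherwise, the Berry–Esseen theorem bounds the probability of passing from the earlier to the later by $C(TL_l)^{-1/2}$. The total probability of visiting another box is at most

$$
CT^{-1/2}\sum_{l\ge0}2^lL_l^{-1/2}\le\frac14
$$

for large $\rho$. Lemma 7 applies, and its exponential factor beats the powers of $T=\lceil\rho\rceil$. With Lemma 8(ii) we obtain, for some $c'>0$,

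$$
P(Z\in\mathcal A_k)\le\sum_{l\ge k}e^{-c'\rho\,2^l}. \tag{12}
$$

The case $k=0$ proves Eq. (3).

The time-averaged laws are tight because the positions are always Poisson. The dynamics is local, and it is continuous except when two particles are at distance exactly one, which has probability zero. Every limit point is therefore stationary. It inherits translation invariance and Eq. (3).

By the ergodic theorem, $n_\sigma$ is the spatial average of $u_\sigma$. Hence $\langle|n-p|\rangle\le\langle|u-p|\rangle\le2\delta$ for large $\rho$. Since $m_s=(q-2)/(q-1)$ at $n=p^1$, part (b) follows.

### D. Absence of order in the paramagnet

It remains to exclude a weak residual magnetization in case (a). We use a coupling in the manner of Vasershtein [21].

Fix a time $t_0$. Up to that time, let a second copy of the system be the first copy with colors 1 and 2 exchanged. Afterwards, give both copies the same jumps, and couple the two spin updates of each particle so that they agree with maximal probability.

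From time $t_0$ on, draw the mark of the second copy uniformly from the interval belonging to its new spin. Before $t_0$, give it the marks of the first copy. Its marks are then independent and uniform, so Lemmas 6 and 7 apply to each copy.

Call a particle *discrepant* if its two spins differ. Suppose both fields are within $\delta$ of $p^0$ nearby. The Jacobian at $p^0$ shows that each discrepant neighbor adds at most $[\lambda+O(\delta+\Delta)]/(\pi\rho)$ to the probability that a particle becomes discrepant. A particle has at most $\pi\rho[1+O(\delta)]$ neighbors. The expected number of discrepancies thus contracts by a factor $\lambda_2<1$ per step.

For $t\ge t_0+T$, let $\mathcal D(z,t)$ be the following event: both fields are within $\delta$ of $p^0$ throughout the cone (11), yet $Q_z$ contains a discrepant particle at time $t$. Apply the contraction to successive sections of the cone, whose base contains at most $C\rho T^2$ particles on this event. This gives

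$$
P\big(\mathcal D(z,t)\,\big|\,\text{history up to }t-T\big)\le C\rho T^2\lambda_2^{T'}\le e^{-c''\rho}. \tag{13}
$$

Now enlarge the definitions. A site is bad if it is bad for either copy, or if $t\ge t_0+T$ and it contains a discrepant particle. A bad site is a fault if either copy has an error in its cylinder, or if $\mathcal D$ occurs. The derivation of Eq. (10) covered the whole cone (11), so Eq. (10) and Lemma 8 remain valid.

In any tree, at least a third of the leaves are faults of one of these three types. For errors of either copy, Lemma 7 applies as before. The event $\mathcal D(z,t)$ depends only on the particles within distance $3T$ of $z$ at time $t-T$ and on their subsequent random choices. Leaves in the same layer are therefore conditionally independent, and conditioning layer by layer multiplies the bounds (13). Thus Eq. (12) holds again, with a smaller $c'$ that does not depend on $t_0$.

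A particle can become discrepant only if it has a discrepant neighbor. A discrepancy at time $t_0+t$ therefore starts a path of length at least $t/T-2$. By Eq. (12), its probability tends to zero as $t\to\infty$, uniformly in $t_0$.

Let $d=u_1-u_2$, and let $\bar d(x)$ be the conditional mean of $d(x,t_0+t)$ given the history up to $t_0$. By color symmetry, the conditional mean in the second copy is $-\bar d(x)$. The coupling and the finite Poisson moments then give $\langle\bar d^{\,2}\rangle\to0$ as $t\to\infty$, uniformly in $t_0$.

For $|x-y|>4t+2$, the fields at $x$ and $y$ are conditionally independent. Hence

$$
\big|\langle d(x,t_0+t)\,d(y,t_0+t)\rangle\big|=\big|\langle\bar d(x)\bar d(y)\rangle\big|\le\langle\bar d^{\,2}\rangle .
$$

Averaging over $t_0$ shows that $\langle d(x)d(y)\rangle\to0$ as $|x-y|\to\infty$ in every limiting stationary state. The spatial average of $d$ therefore vanishes, so $n_1=n_2$ almost surely. The same holds for every pair of colors. This completes the proof of the theorem. ∎

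## V. Summary and discussions

We have proved that Potts spins carried by freely diffusing particles can show order–disorder coexistence in 2d for every $q\ge3$. The result holds for hopping lengths up to the interaction range and at all sufficiently high finite densities. It covers every direction of perturbation of the uniform jump law whose third harmonic is nonzero.

Diffusion and the density fluctuations it generates therefore do not forbid coexistence. The time-scale argument of Ref. [8] compares diffusion with a slower, critical relaxation of the spins. It does not account for ballistic domain walls, which Lemmas 3 and 4 show can arise without any particle drift.

The theorem does not determine the order of the transition at exactly $\varepsilon=0$, and it does not contradict the simulations of Ref. [8]. Our threshold $\rho_0$ is not explicit and grows as $\varepsilon\to0$. We have also not analyzed the endpoints of the coexistence interval.

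One consequence does hold at $\varepsilon=0$, where Lemmas 1, 6 and 7 remain valid. A union bound over boxes shows that, near $\beta_c$ and with high probability, each of the $q+1$ states survives throughout a region of size and duration $e^{c\rho}$, for some $c>0$. In the isotropic model, any loss of these states at high density thus requires exponentially large scales.

A heuristic estimate of Imry–Ma type [22] suggests why that case is delicate. A density fluctuation on scale $R$ has relative size $1/R$ and lasts a time $R^2$. It drives a wall at a speed comparable to that caused by curvature, so it is marginal in 2d. For $\varepsilon\ne0$, the scale-independent speed $\bar c$ dominates both effects. Deciding the marginal case remains an open problem.
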